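# Flat quantum products with a quadratic relation: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mare showed that six axioms on a deformation of the cup product of G/B force Kim's Toda relations, and later that they force the quantum product itself. We remove from the hypotheses the group G, the grading of the product, and the prescribed Toda potential. For every finite-dimensional graded algebra generated by linear forms and having a positive definite quadratic relation, we classify the flat polynomial deformations in which that relation stays scalar, and we determine their relations. Root systems, Weyl invariants and complete integrability all become conclusions.

## 1. Results

We halve cohomological degrees, so divisor classes have degree 1. We write ℝ[q] = ℝ[q₁,…,q_l].

### 1.1 Previous results

Let e₁,…,e_l be the simple coroots of G and λ₁,…,λ_l the fundamental weights. Givental and Kim [GK] in type A, and Kim [K] in general, proved that the relations of the quantum cohomology of G/B are the integrals of the Toda lattice. Mare considered ℝ[q]-bilinear products ∘ on H\*(G/B)[q] with the following properties:

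- (i) ∘ is graded, with deg q_i = 2;
- (ii) ∘ reduces to the classical product at q = 0;
- (iii), (iv) ∘ is commutative and associative;
- (v) $\sum_{i,j}(e_i,e_j)\,\lambda_i\circ\lambda_j=\sum_i(e_i,e_i)q_i$;
- (vi) $q_i\partial_{q_i}(\lambda_j\circ a)=q_j\partial_{q_j}(\lambda_i\circ a)$ for every class a independent of q.

The quantum product has these properties. Mare proved in [M1] that they imply Kim's presentation, and in [M2] that they imply that ∘ is the quantum product. The latter is the strongest result of this kind that I know. Periodic analogues appear in [M3, MM]; I do not treat the periodic case. In all these works the algebra and the right side of (v) are fixed in advance by a root system.

### 1.2 The classification

Let E be a real vector space with basis e₁,…,e_l and an **arbitrary** positive definite inner product. Let λ₁,…,λ_l ∈ E be the dual basis, and put
$$S=\operatorname{Sym}E,\qquad Q=\sum_{i,j}(e_i,e_j)\lambda_i\lambda_j .$$
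Let I ⊊ S be **any** homogeneous ideal of finite codimension containing Q, and let A = S/I. We identify an exponent d ∈ ℕ^l with Σd_ie_i ∈ E.

**Definition.** An ℝ[q]-bilinear product ∘ on A[q] with unit 1 is *admissible* if it satisfies (ii), (iii), (iv), (vi) and
$$\sum_{i,j}(e_i,e_j)\,\lambda_i\circ\lambda_j=U\cdot 1\quad\text{for some }U\in\mathbb R[q].$$
We call U its *potential*. No grading condition is imposed on ∘.

Necessarily U(0) = 0. We write $U=\sum_{\beta\in\Sigma}u_\beta q^\beta$ with all u_β ≠ 0. Let W_Σ be the group generated by the orthogonal reflections s_β, β ∈ Σ.

Mare's products are admissible. Indeed, (i) and (ii) give 1∘1 = 1. So the operator 1∘ is an idempotent congruent to the identity modulo q, and hence is the identity.

**Definition.** A finite set Σ ⊂ ℕ^l∖{0} is a *Toda set* if it is a union, possibly empty, of mutually orthogonal blocks of the following kinds:

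- (R) a nonempty finite subset of a ray;
- (T) a base of an irreducible reduced crystallographic root system of rank at least 2;
- (M) a set {β₁,…,β_r, β_r/2}, where r ≥ 2 and β₁,…,β_r is a base of type C_r with β_r long.

**Theorem A.**

1. An admissible product is determined by its potential.
2. A polynomial U with U(0) = 0 is the potential of an admissible product on A[q] if and only if Σ is a Toda set and I is generated by W_Σ-invariant polynomials.
3. In that case, each $f\in S^{W_\Sigma}$ has a unique extension F_f ∈ S[q] with $F_f|_{q=0}=f$ and {F_f, Q−U} = 0. The Poisson bracket is given by $\{x,q^d\}=(x,d)q^d$ for x ∈ E, and vanishes on S and on ℝ[q]. If f₁,…,f_m are homogeneous invariant generators of I, then
$$(A[q],\circ)\cong S[q]/(F_{f_1},\dots,F_{f_m}).$$
4. If A satisfies Poincaré duality, every admissible product has the Frobenius property ⟨a∘b,c⟩ = ⟨a,b∘c⟩.

The theorems of [M1] and [M2] are the case A = H\*(G/B), U = Σ(e_i,e_i)q_i of parts 3 and 1, with the extra assumption (i). Theorem A gives more even on G/B.

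**Corollary B.** Let A = H\*(G/B), where the e_i are the simple coroots and the inner product is Weyl invariant.

- (a) The potentials of admissible products are exactly the polynomials whose support is a Toda set consisting of multiples of coroots.
- (b) A product with unit 1 satisfying (ii)–(vi) is the quantum product. A product satisfying (i)–(iv) and (vi) is obtained from the quantum product by a substitution q_i ↦ t_iq_i with t_i ∈ ℝ.
- (c) Let G be simple of rank at least 2. The potentials in which every monomial q_i occurs are the Σc_iq_i with all c_i ≠ 0, except in type C_l. In type C_l they are the Σc_iq_i + cq_l² with c arbitrary, where e_l is the short simple coroot.

It also characterizes the quantum cohomology of flag manifolds without reference to a group.

**Corollary C.** Let A be arbitrary as above, and let ∘ be admissible with potential Σc_iq_i, all c_i ≠ 0. Then the e_i are the simple coroots of a semisimple group G, and I is generated by Weyl invariants. If (A[q],∘) has no nonzero nilpotents, then A = H\*(G/B) and ∘ is the quantum product up to rescaling the q_i.

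For linear potentials, the root system is forced even without positivity and without generation by divisors.

**Theorem D.** Let A be any finite-dimensional commutative ℕ-graded real algebra with A⁰ = ℝ, and let λ₁,…,λ_l ∈ A¹. Suppose a product on A[q] satisfies (i)–(iv), (vi) and
$$\sum_{i,j}b_{ij}\,\lambda_i\circ\lambda_j=\sum_i c_iq_i,$$
where b is any real symmetric matrix and all c_i ≠ 0. Then all b_ii ≠ 0, and (2b_ij/b_ii) is a Cartan matrix of finite type. The subalgebra of A generated by the λ_i surjects onto H\*(G/B) for the corresponding group G.

### 1.3 Related work and credit

The Hamiltonians Q−U attached to Toda sets are known: (T) is the open Toda lattice, and (M) is the Toda chain with a boundary term [S, O]. Kozlov–Treshchev [KT] and Combot [C] derived such restrictions on exponents from complete integrability. Their theorems assume l independent first integrals and do not apply here, because an admissible product gives a priori only one Lagrangian subvariety in one energy level. The trace lemma of §3 replaces that assumption.

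The use of extremal exponents in §4 follows [KT]. Section 5 uses Kim's recursion [K] and the Birkhoff factorization method of Guest [G]. Theorem D is an algebraic counterpart of the geometric characterization of flag manifolds in [OSWW].

## 2. Uniqueness, a hidden grading, and the ideal

Let ∘ be admissible. For x ∈ E, let B(x) be the operator x∘. We also write x for classical multiplication by x on A.

By (vi), the coefficients of q^d satisfy d_iB_d(λ_j) = d_jB_d(λ_i). Hence there are M_d ∈ End A with
$$B(x)=x+\sum_{d\ne0}(x,d)M_dq^d,\qquad M_d1=0,\qquad [B(x),B(y)]=0,\qquad Q(B)=U. \tag{1}$$
Take the coefficient of q^d in [B(d),B(y)] = 0 for y ⊥ d, and in Q(B) = U. This gives
$$|d|^2[y,M_d]=\sum_{a+b=d}(d,a)(y,b)[M_a,M_b],\qquad dM_d+M_dd=u_d-\sum_{a+b=d}(a,b)M_aM_b. \tag{2}$$
Here a and b are nonzero exponents, and u_d = 0 for d ∉ Σ.

For d ≠ 0 define the divided difference Δ_df = (f − s_df)/(2d) on S. It kills 1, commutes with multiplication by elements of d^⊥, and satisfies dΔ_d + Δ_dd = 1.

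**Lemma 1.** Suppose T ∈ End A kills 1, commutes with d^⊥, and satisfies dT + Td = c ∈ ℝ. Then T[f] = c[Δ_df] for all f ∈ S. In particular, T = 0 if c = 0, and Δ_dI ⊂ I if c ≠ 0.

*Proof.* The formula holds for f = d^kg with g ∈ Sym(d^⊥), by induction on k. These elements span S. ∎

**Proof of A(1).** Compare two families satisfying (1) with the same U. If they differ, choose d with Σd_i minimal at which they differ. By (2), the difference of the two operators M_d satisfies Lemma 1 with c = 0, which is a contradiction. So U determines B.

The vectors g(B)1, g ∈ S, span A modulo q, so they span A ⊗ ℝ(q) over ℝ(q). Multiplication by g(B)1 is the operator g(B). Thus B determines ∘. ∎

Next we recover a grading. Let Γ ⊂ ℕ^l × ℕ be the monoid generated by the pairs (β,1), β ∈ Σ. For δ = (d,n) write q^δ = q^dκ^n, and give this monomial degree 2n. Thus ℝ[Γ] ⊂ ℝ[q,κ].

Let M_{d,n} be the component of M_d of degree 1−2n, where n ∈ ½ℤ. Take components of degree 2−2n in (2). The right sides then involve only products M_{a,n′}M_{b,n″} with n′+n″ = n, and u_d appears only when n = 1. By Lemma 1 and induction on Σd_i, we get M_{d,n} = 0 unless (d,n) ∈ Γ. Taking homogeneous components in (1), we see that the operators
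$$\widehat B(x)=x+\sum_{\delta=(d,n)\in\Gamma\setminus0}(x,d)M_\delta\, q^\delta \tag{3}$$
on A[Γ] commute and satisfy $Q(\widehat B)=\kappa U$. Every M_δ has odd negative degree.

**Proof of A(4).** The adjoint of M_δ has the same negative degree, so it kills 1. The adjoints of the B(x) therefore satisfy (1), and by uniqueness they equal the B(x). So all the operators g(B), and hence all multiplication operators, are self-adjoint. ∎

For β ∈ Σ, the element (β,1) is indecomposable in Γ. So M_{β,1} satisfies Lemma 1 with c = u_β, and
$$\Delta_\beta I\subset I\qquad(\beta\in\Sigma). \tag{4}$$
The condition on I in A(2) now follows from the next lemma.

**Lemma 2.** Let I ⊂ S be a homogeneous ideal. Let 𝒢 be a group generated by reflections s_β for which Δ_βI ⊂ I. Then I is generated by homogeneous 𝒢-invariants.

*Proof.* Since s_βf = f − 2βΔ_βf, the group 𝒢 preserves I and acts trivially on I/EI. Each graded piece of S has an O(E)-invariant inner product. The orthogonal complement of EI in I is 𝒢-stable and isomorphic to I/EI, so it is fixed pointwise. It generates I. ∎

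## 3. The trace lemma

Put θ = z d/dz.

**Lemma 3.** Let x, y be commuting nilpotent operators on a finite-dimensional real vector space 𝒱 ≠ 0. Let Y, N ∈ End(𝒱)[z] satisfy Y(0) = 0 and tr Y = 0. Suppose that, modulo ε², the operators
$$B_1=x+Y+\varepsilon\,\theta N,\qquad B_2=y+\varepsilon N$$
commute and satisfy
$$b_{11}B_1^2+2b_{12}B_1B_2+b_{22}B_2^2=V(z)+w\varepsilon, \tag{5}$$
where the b_ij and w are real, b₁₁w ≠ 0, and 0 ≠ V ∈ ℝ[z]. Put ν = −b₁₂/b₁₁.

- (a) If V is a constant multiple of z, then 2ν is a nonnegative integer.
- (b) If V is not a monomial and b₁₁b₂₂ ≠ b₁₂², then ν is a nonnegative integer.

*Proof.* Divide (5) by b₁₁, so that b₁₁ = 1. Put
$$\mu=b_{22}-\nu^2,\qquad P=x-\nu y+Y,\qquad K=(\theta-\nu)N .$$
Then B₁ − νB₂ = P + εK, and the hypotheses become
$$[P,y]=0,\qquad P^2=V-\mu y^2,\qquad [P,N]=[y,K], \tag{6}$$
$$PK+KP+\mu(yN+Ny)=w. \tag{7}$$
For k ≥ 0 define polynomials in z by
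$$\varphi_k=\operatorname{tr}(y^kN),\qquad \psi_k=\operatorname{tr}(y^kPN),\qquad \chi_k=\operatorname{tr}\big(y^k(\theta P)N\big).$$
We use repeatedly that a product of two commuting operators, one of them nilpotent, has trace zero.

At z = 0 we have B₁ = x, so x commutes with N(0). The trace of the ε-coefficient of (5) at z = 0 gives 2b₂₂φ₁(0) = w dim 𝒱. Hence φ₁ ≠ 0. Since y is nilpotent, there is a largest m with (φ_m,ψ_m,χ_m) ≠ 0, and m ≥ 1.

Multiply (7) by y^m and take the trace. Since φ_{m+1} = 0 and tr(y^mP θN) = θψ_m − χ_m, we get
$$(\theta-\nu)\psi_m=\chi_m. \tag{8}$$

We have tr(y^kP) = 0 for all k ≥ 0; for k = 0 this uses tr Y = 0. Multiply (7) by y^kP, take the trace, and use (6):
$$V(\theta-\nu)\varphi_k-\mu(\theta-\nu)\varphi_{k+2}+\mu\psi_{k+1}=0 .$$
For k = m and k = m−1 this gives
$$(\theta-\nu)\varphi_m=0,\qquad V\cdot(\theta-\nu)\varphi_{m-1}=-\mu\psi_m. \tag{9}$$

Finally, C = y^mP(θP) commutes with y. Therefore
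$$0=\operatorname{tr}(C[y,K])=\operatorname{tr}(C[P,N])=\operatorname{tr}([C,P]N).$$
Differentiating P² = V − μy² gives P(θP) + (θP)P = θV. So [C,P] = y^m((θV)P − 2P²θP), and
$$(\theta V)\psi_m=2V\chi_m. \tag{10}$$

If φ_m ≠ 0, then by (9) the polynomial φ_m is a multiple of z^ν. Thus ν is a nonnegative integer, and both assertions hold.

Suppose φ_m = 0. Then ψ_m ≠ 0 by (8). By (8) and (10), the nonzero rational function R = ψ_m²/V satisfies θR = 2νR. Hence 2ν ∈ ℤ and
$$\psi_m^2=c\,z^{2\nu}V,\qquad c\ne0 .$$
In case (a), note that ψ_m(0) = tr(y^mxN(0)) − νφ_{m+1}(0) = 0. So 2ν+1 ≥ 2, which proves (a).

In case (b) we have μ ≠ 0, so V divides ψ_m by (9). The last display then shows that V has no nonzero complex root. So V is a monomial, contrary to hypothesis. ∎

We apply the lemma to (3) as follows.

**Lemma 4.** Let η, γ ∈ E be linearly independent. Let Φ: ℝ[Γ] → ℝ[z,ε]/(ε²) be an algebra homomorphism sending each monomial q^dκ^n either to 0, or to z^k with d = kη, or to εz^k with d = γ+kη. Suppose Φ(κU) = V(z) + wε with V ≠ 0 and w ∈ ℝ∖{0}. Then the conclusions of Lemma 3 hold with (b_ij) the Gram matrix of η, γ, so that ν = −(η,γ)/(η,η).

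*Proof.* Let x, y be the basis of span(η,γ) dual to η, γ, and let E′ be the orthogonal complement of this plane. For x′ ∈ E′ we have $\Phi\widehat B(x')=x'$. Hence all the operators $\Phi\widehat B(\cdot)$ commute with E′ and descend to the nonzero graded space 𝒱 = A/E′A.

By (3), the operators $\Phi\widehat B(x)$ and $\Phi\widehat B(y)$ on 𝒱 have the form B₁ and B₂. We have tr Y = 0 because the coefficients of Y are sums of operators of odd degree. Finally Q ≡ (η,η)x² + 2(η,γ)xy + (γ,γ)y² modulo E′, which gives (5). ∎

## 4. The support of a potential is a Toda set

Call a linearly independent pair β, γ ∈ Σ *isolated* if, for every k ≥ 0, the only way to write γ+kβ as a sum of k+1 elements of Σ is the obvious one, up to order.

For such a pair, the elements (kβ,k) and (γ+kβ,k+1), k ≥ 0, form a subset of Γ closed under taking summands. Sending all other monomials to zero therefore gives a homomorphism as in Lemma 4, with η = β and Φ(κU) = u_βz + u_γε. Thus
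$$2(\beta,\gamma)/(\beta,\beta)\in\mathbb Z_{\le0}\quad\text{for every isolated pair }\beta,\gamma. \tag{11}$$

Let β₁,…,β_r be the nonzero vertices of the convex hull of Σ ∪ {0}. No two of them are proportional.

**Step 1. If β is one of these vertices and σ ∈ Σ′ := Σ∖ℝβ, then (β,σ) ≤ 0.**

Choose a linear form ℓ that is injective on Σ and whose maximum on Σ ∪ {0} is attained only at β. For t ≥ 0 put
$$\ell_t=\ell+t(\beta,\cdot),\qquad m(t)=\max_{\Sigma'}\ell_t .$$
For all but finitely many t, this maximum is attained at a single γ ∈ Σ′.

Suppose that this is so and that ℓ_t(β) > m(t). The elements of Σ ∩ ℝβ have the form cβ with 0 < c ≤ 1, and ℓ_t(β) > 0. So β is the unique maximizer of ℓ_t on Σ. Any expression of γ+kβ as a sum of k+1 elements of Σ contains an element of Σ′. Applying ℓ_t shows that this element is γ and that the others are β. Thus the pair β, γ is isolated, and m′(t) = (β,γ) ≤ 0 by (11).

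The inequality ℓ_t(β) > m(t) holds at t = 0. As long as it holds, its left side increases and its right side does not. So it holds for all t, and m is nonincreasing on [0,∞). Hence ℓ_t(σ) is bounded above, which gives (β,σ) ≤ 0.

**Step 2. Σ lies on the rays through the β_i, and the β_i are linearly independent.**

The β_i have pairwise nonpositive inner products and lie in an open half-space, so they are linearly independent. Any σ ∈ Σ equals Σc_iβ_i with c_i ≥ 0. If σ were proportional to no β_i, Step 1 would give (σ,σ) = Σc_i(β_i,σ) ≤ 0, which is impossible.

Put Σ_i = Σ ∩ ℝβ_i. Its longest element is β_i.

**Step 3. For i ≠ j and γ ∈ Σ_j, we have 2(β_i,γ)/(β_i,β_i) ∈ ℤ_{≤0}.**

The assertion is additive in γ, so we may assume that γ is not a sum of two or more elements of Σ_j. Write γ+kβ_i as a sum of k+1 elements of Σ. By linear independence, all summands lie in Σ_i ∪ Σ_j, and those in Σ_j add up to γ. So there is exactly one summand in Σ_j. The other k summands lie in Σ_i and add up to kβ_i, so each equals β_i. The pair β_i, γ is isolated, and (11) applies.

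**Step 4. The blocks.**

By Step 3, the numbers n_ij = −2(β_i,β_j)/(β_i,β_i), i ≠ j, are nonnegative integers. Since the inner product is positive definite, the β_i form a base of a reduced crystallographic root system. Isolated nodes of its Dynkin diagram give blocks (R).

Suppose that j is not an isolated node and that cβ_j ∈ Σ with 0 < c < 1. For each neighbour i of j, Step 3 gives cn_ij ∈ ℤ. Hence n_ij ∈ {2,3}, so β_j is longer than each of its neighbours. A connected Dynkin diagram has at most one multiple bond, so there are only two possibilities.

- The component has type C, the root β_j is its long simple root, and c = 1/2. This is a block (M).
- The component has type G₂, the root β_j is long, and c ∈ {1/3, 2/3}.

In the G₂ case, let γ = β_i be the short simple root and put η = β_j/3. Then Σ_i = {γ} and Σ_j ⊂ {η,2η,3η}. Send q^dκ^n to z^k if d = kη, to εz^k if d = γ+kη, and to 0 otherwise. By Step 2 this is a homomorphism as in Lemma 4, and V is not a monomial. But ν = −(η,γ)/(η,η) = 3/2, which contradicts Lemma 3(b).

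All remaining components are blocks (T). This proves the "only if" part of A(2). ∎

## 5. Existence and relations

Now let Σ be a Toda set, let the nonzero coefficients u_β be arbitrary, and put W = W_Σ. Define Γ as in §2.

For x ∈ E, let θ_x be the derivation q^dκ^n ↦ (x,d)q^dκ^n. Let 𝒟 be the algebra generated by ℝ[Γ], a central element h, and commuting elements p(x), linear in x ∈ E, subject to
$$[p(x),q^\delta]=h\,\theta_xq^\delta .$$
It is graded by deg h = deg p(x) = 1. Let 𝔪 be the ideal of 𝒟 generated by the q^δ with δ ≠ 0. Put H = Q(p) − κU.

### 5.1 Quantum integrals

**Lemma 5.** For each homogeneous f ∈ S^W there is a homogeneous D_f ∈ 𝒟 of the same degree with [H,D_f] = 0 and D_f ≡ f(p) mod 𝔪.

*Proof.* It suffices to treat algebra generators of S^W. The operator H is the sum of the Hamiltonians of the blocks and the Laplacian of Σ^⊥. These lie in mutually commuting subalgebras of 𝒟, and S^W is the corresponding tensor product. So we may treat each factor separately.

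For x ⊥ Σ take D_x = p(x). For a block (R), the invariants are generated by the quadratic form, and we take the Hamiltonian of the block.

For a block (T) we use a theorem of Goodman and Wallach [GW], also stated as [M1, Theorem 2.2]. Consider commuting elements p(x) and commuting elements w_i with [p(x),w_i] = (x,β_i)w_i, filtered by deg p = 1 and deg w_i = 2. The theorem says that every homogeneous Weyl invariant f has a lift of filtration degree deg f that is congruent to f(p) modulo the w_i and commutes with Q(p) − Σw_i. Homogenize this lift with h, and put $w_i=\kappa u_{\beta_i}q^{\beta_i}$.

For a block (M) we verify Sklyanin's construction [S] directly. Write β_k = c(v_k − v_{k+1}) for k < r and β_r = 2cv_r, with the v_k orthonormal. Allowing coefficients in ℝ[q,κ] temporarily, put
$$p_k=p(v_k),\quad \hbar=ch,\quad w_k=\kappa u_{\beta_k}q^{\beta_k}\ (k<r),\quad z=q^{\beta_r/2},\quad a=\kappa u_{\beta_r/2},\quad b=\kappa u_{\beta_r}.$$
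The Hamiltonian of the block is H₀ − az − bz², where H₀ = Σp_k² − Σw_k.

Let s be a central variable of degree 1. Define
$$T_0=1,\qquad T_1=s-p_1,\qquad T_k=(s-p_k)T_{k-1}+\tfrac12w_{k-1}T_{k-2}.$$
Then T = T_r is the standard generating function of the type A Toda integrals, so [H₀,T] = 0 (see [O, §3]). Put C = zT_{r−1}, which commutes with z. The commutation relations give
$$[z,T]=\hbar C,\qquad [H_0,z]=\hbar z(2p_r+\hbar),\qquad [p_r,T]=-\hbar\big(T-(s-p_r)T_{r-1}\big).$$
Write X′ = ħ⁻¹[H₀ − az − bz², X]. Using ħ[H₀,C] = [[H₀,z],T], we obtain
$$T'=-(a+2bz)C,\qquad C'=(2s+\hbar)C-2zT=(2s-\hbar)C-2Tz .$$

Put T_± = T(±s), C_± = C(±s) and τ = 2s − ħ. Then C₊′ = τC₊ − 2T₊z and C₋′ = −τC₋ − 2zT₋. The Leibniz rule gives
$$(T_+T_--bC_+C_-)'=-a(T_+C_-+C_+T_-),$$
$$(T_+C_--C_+T_-)'=-\tau(T_+C_-+C_+T_-).$$
Hence
$$\tau(T_+T_--bC_+C_-)-a(T_+C_--C_+T_-)$$
commutes with the Hamiltonian. It involves z only through az and bz², so it lies in 𝒟[s]. It is homogeneous of degree 2r+1.

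Divide it with remainder by the central linear polynomial τ. The coefficients of the quotient are homogeneous and commute with the Hamiltonian. Modulo 𝔪 the quotient is ∏(p_k² − s²), whose coefficients generate the Weyl invariants of type C_r. ∎

Setting h = 0 and κ = 1 in D_f gives the polynomial F_f of A(3). To see that it is unique, let gq^d, with g ∈ S and d ≠ 0, be a term of lowest q-degree in the difference of two candidates. Then 0 = {Q, gq^d} = 2d·g·q^d, so g = 0.

### 5.2 Construction of the product

Assume that I is generated by homogeneous W-invariants f₁,…,f_m. Let 𝒟 act on 𝒩 = A[Γ]((h⁻¹)) by p(x) = x + hθ_x.

**A formal solution.** Since Q = 0 in A, the operator Q(p) multiplies the coefficient of q^dκ^n by h²|d|² + 2hd. This is invertible when d ≠ 0, because d is nilpotent in A. So a solution of HΨ = 0 is determined recursively by its coefficient at δ = 0.

Start the recursion with the coefficient 1. The coefficient of q^dκ^n is then a homogeneous element of A[h^{±1}] of degree −2n. We obtain a solution Ψ ∈ 𝒩, homogeneous of degree 0, with
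$$\Psi=1+O(h^{-2}).$$
The series $D_{f_i}\Psi$ is also a solution. Its coefficient at δ = 0 is [f_i] = 0, so
$$D_{f_i}\Psi=0. \tag{12}$$

**The module ℳ = 𝒟Ψ.** Choose a set 𝔅 of homogeneous polynomials representing a basis of A. We claim that ℳ is spanned over ℝ by the elements
$$q^\delta h^k g(p)\Psi\qquad(\delta\in\Gamma,\ k\ge0,\ g\in\mathfrak B). \tag{13}$$
Any homogeneous f ∈ S is a linear combination of elements of 𝔅 plus a homogeneous sum Σg_if_i. By (12),
$$(g_if_i)(p)\Psi=g_i(p)\big(f_i(p)-D_{f_i}\big)\Psi .$$
The operator on the right lies in 𝔪 and has degree deg f, so its degree in p is smaller than deg f. Induction on deg f proves the claim.

Let π: ℳ → A[Γ][h] be the ℝ[Γ]-linear map that discards negative powers of h. It sends the element (13) to q^δh^k[g] plus terms of the same total degree and higher κ-degree. Each graded piece of A[Γ][h] is finite-dimensional, so these images form a basis. Hence π is bijective.

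Let L: A[Γ] → ℳ be the restriction of π⁻¹. Then
$$La=a+h^{-1}Ma+O(h^{-2})$$
for some M ∈ End(A)[Γ]. Since L1 = Ψ, we have M1 = 0. Extend L to A[Γ][h] by h-linearity. The extension is injective, because it preserves the leading coefficient in h.

**The operators.** Define
$$B(x)=x+\theta_xM .$$
These operators are homogeneous of degree 1, and B(x)1 = x. For a ∈ A, the element p(x)La of ℳ has image B(x)a under π. Thus p(x)La = LB(x)a, and the Leibniz rule gives
$$p(x)L=L\big(B(x)+h\theta_x\big)\quad\text{on }A[\Gamma][h].$$
Since L is injective, the operators B(x) + hθ_x commute and define an action of 𝒟 on A[Γ][h]. In this action H and the $D_{f_i}$ kill 1. Setting h = 0 gives
$$[B(x),B(y)]=0,\qquad Q(B)1=\kappa U,\qquad \widehat F_i(B)1=0,$$
where $\widehat F_i\in S[\Gamma]$ is $D_{f_i}$ modulo h.

**The ring.** Consider the ℝ[Γ]-linear map S[Γ] → A[Γ] given by g ↦ g(B)1. Its kernel is an ideal containing the $\widehat F_i$. It is graded and reduces to S → A modulo the q^δ with δ ≠ 0, so it is surjective by graded Nakayama.

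By the same lemma, $S[\Gamma]/(\widehat F_1,\dots,\widehat F_m)$ is generated over ℝ[Γ] by the dim A elements of 𝔅. It surjects onto a free module of rank dim A. Therefore
$$S[\Gamma]/(\widehat F_1,\dots,\widehat F_m)\cong A[\Gamma].$$
Transport the ring structure to A[Γ]. The resulting product has unit 1 and deforms the product of A, and multiplication by x is B(x).

Finally, extend scalars along the map ℝ[Γ] → ℝ[q] given by κ ↦ 1. Axiom (vi) holds because θ_xB(y) = θ_xθ_yM is symmetric in x and y. We obtain an admissible product with potential U and with the presentation in A(3). By A(1) it is the only one. This completes the proof of Theorem A. ∎

## 6. Proofs of the corollaries

Let W now denote the Weyl group of G. By Borel's theorem H\*(G/B) = S/I_W, where I_W is generated by the invariants of positive degree.

**Corollary B(a).** If Σ consists of multiples of coroots, then W_Σ ⊂ W. So I_W is generated by W_Σ-invariants, and A(2) applies.

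Conversely, let U be a potential. The ideal I_W is stable under Δ_β for every coroot β, and by (4) for every β ∈ Σ. By Lemma 2 it has homogeneous generators invariant under 𝒢 = ⟨W, W_Σ⟩. By Hilbert's averaging argument, these generate S^W as an algebra. So 𝒢 fixes S^W pointwise, and 𝒢 = W by Galois theory. Every reflection in W is the reflection in a coroot.

**Corollary B(b).** The first assertion is A(1). For the second, (i) and the classical relation Q = 0 force Σ(e_i,e_j)λ_i∘λ_j = Σc_iq_i for some real c_i. The quantum product with q_i replaced by c_iq_i/(e_i,e_i) has the same potential, so A(1) applies.

**Corollary B(c).** The e_i span E and have a connected diagram, so Σ is a single block of rank l. If the block has kind (T), then Σ = {e₁,…,e_l}.

If it has kind (M), each of its l rays contains one e_i. On the doubled ray this must be the shorter vector, because e_i is primitive in ℤ^l. So the simple coroots have type B_l, the group has type C_l, and Σ = {e₁,…,e_l, 2e_l}. All these cases occur by (a).

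**Corollary C.** By A(2), the linearly independent set {e₁,…,e_l} is a Toda set. Hence it is a base of a root system, which we take as the coroot system of G. Also I is generated by W-invariants, so I ⊂ I_W.

Let f ∈ S^W be homogeneous of positive degree. Then f^N ∈ I for large N, so $F_f^N=F_{f^N}$ vanishes in (A[q],∘). If this ring has no nonzero nilpotents, then F_f vanishes in it. Setting q = 0 gives f ∈ I. Thus I = I_W, and A(1) identifies the product. ∎

## 7. Proof of Theorem D

As in §§1–2, the element 1 is the unit, and λ_i∘ is the operator B_i = λ_i + Σd_iM_dq^d. By (i), each M_d has odd negative degree.

Put D_i = M_{e_i}. The coefficients of q_i in the commutation relations and in the quadratic relation give
$$[D_i,\lambda_j]=0\ \ (j\ne i),\qquad b_{ii}(\lambda_iD_i+D_i\lambda_i)+2\sum_{j\ne i}b_{ij}\lambda_jD_i=c_i. \tag{14}$$
If b_ii were zero, the left side of the second equation would be nilpotent. So b_ii ≠ 0. Put a_ij = 2b_ij/b_ii.

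Fix i ≠ j. Set q_i = z, q_j = ε with ε² = 0, and q_k = 0 for all other k. Then B_k = λ_k for k ≠ i,j, so B_i and B_j descend to $A/\sum_{k\ne i,j}\lambda_kA$. Lemma 3(a) applies and gives a_ij ∈ ℤ_{≤0}. Since b is symmetric, (a_ij) is a generalized Cartan matrix.

Let S = ℝ[λ₁,…,λ_l] be the polynomial ring, and let I be the kernel of S → A. Put
$$\alpha_i=\sum_ja_{ij}\lambda_j,\qquad s_i\lambda_j=\lambda_j-\delta_{ij}\alpha_i,\qquad \partial_i=(1-s_i)/\alpha_i .$$
This is the action of the Kac–Moody Weyl group W on polynomial functions on the span of the simple coroots. By (14), α_iD_i + D_iα_i = 2c_i/b_ii. The induction in Lemma 1 then gives D_i[f] = (c_i/b_ii)[∂_if]. Hence ∂_iI ⊂ I.

For w ∈ W let ∂_w be the product of the ∂_i along a reduced word. We use the Chevalley identity in the nil-Hecke ring of Kostant and Kumar [KK]. For a linear form λ, it states that
$$\partial_w\lambda=w(\lambda)\partial_w+\sum_\alpha\lambda(\alpha^\vee)\,\partial_{ws_\alpha},$$
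where α runs over the positive real roots with ℓ(ws_α) = ℓ(w) − 1.

Put ρ = Σλ_i, so that ρ(α^∨) > 0 for all these roots. Since ∂_w kills polynomials of degree less than ℓ(w), induction on ℓ(w) shows that $\partial_w(\rho^{\ell(w)})$ is a positive constant. The ideal I is proper and stable under ∂_w, so $\rho^{\ell(w)}\notin I$.

Since A is finite-dimensional, the lengths ℓ(w) are bounded. So W is finite and (a_ij) has finite type. Finally, choose a W-invariant inner product and apply Lemma 2. It gives I ⊂ I_W, so S/I surjects onto S/I_W = H\*(G/B). ∎
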